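\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Diagonal Form Theorem\\ for Varchenko Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Zhang \cite{GZ} proved that the Varchenko matrix of a real hyperplane
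arrangement has a diagonal form exactly when the arrangement is semigeneral,
and they found the diagonal entries. We give a short proof of their theorem.
For a semigeneral arrangement, ordering the regions by their distance from a
generic point lets us write down two triangular matrices that diagonalize the
Varchenko matrix. For any other arrangement, a diagonal form would have $-1$
entries of a certain type. The only outside result we use is the classical
formula for the number of regions.
\end{abstract}

\section{Introduction}

In \cite{Var}, Varchenko attached to a real hyperplane arrangement a matrix of
monomials recording which hyperplanes separate each pair of regions, and he
factored its determinant. Smith normal forms of its one-variable
specialization were investigated by Denham and Hanlon \cite{DH} and by Cai,
Chen and Mu \cite{CCM}. Gao and Zhang \cite{GZ} showed that the multivariate
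matrix has a diagonal form precisely for semigeneral arrangements, and
Olzhabayev and Zhang \cite{OZ} carried their argument over to
pseudohyperplanes. More recently, Eberhardt and Mautner \cite{EM} computed the
inverse matrix in the semigeneral case by Koszul duality. The preprint
\cite{MT} also treats Varchenko matrices of affine arrangements; we have seen
only an excerpt of it, and make no claim about possible overlap.

\medskip

In this paper we reprove both directions of the theorem of Gao and Zhang. Their
construction numbers the regions by an induction that maintains four geometric
properties, and then follows every matrix entry through Gaussian elimination.
We replace these two steps by one inequality between distances and one product
expansion. Their nonexistence proof passes to a minimal degenerate arrangement,
applies Varchenko's determinant formula, compares several Smith normal forms,
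and treats even and odd dimensions separately. We replace all of this by one
counting lemma, which applies to every arrangement.

\medskip

Several ideas come from earlier work. Numbering the regions so that each is the
first in a suitable cone, and specializing variables to $0$ and $1$, both
appear in \cite{GZ}. The order by distance from a generic point is due to
Lofano and Paolini \cite{LP}, who used it to study the Salvetti complex; see
also Kabluchko \cite{Kab}. Orders of this kind are related to the corner
peelings of learning theory \cite{RR,CCMW}. We prove what we need about the
order directly. We have not found the triangular identity \eqref{eq:VU} or the
counting lemma (Lemma~\ref{lem:count}) in the literature.

\medskip

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the
theorem. In Section~\ref{sec:exist} we construct the diagonal form and check
that it is unique. In Section~\ref{sec:nonexist} we prove nonexistence.

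\section{Preliminaries}\label{sec:prelim}

Throughout, $\A=\{H_1,\ldots,H_N\}$ is a finite set of affine hyperplanes in
$\R^d$, and $I=\{1,\ldots,N\}$.

\subsection{Hyperplane Arrangements}

For $B\subseteq I$ put $H_B=\bigcap_{a\in B}H_a$, with $H_\emptyset=\R^d$, and
let
\[
\Delta=\{B\subseteq I: H_B\neq\emptyset\}.
\]
The subspaces $H_B$ with $B\in\Delta$ form the \emph{intersection poset}
$L(\A)$. The \emph{regions} of $\A$ are the connected components of
$\R^d\setminus\bigcup_a H_a$, and $r=r(\A)$ is their number. For $J\subseteq I$
we write $\A_J=\{H_a:a\in J\}$.

\begin{definition}
The arrangement $\A$ is \emph{semigeneral} if $\codim H_B=|B|$ for every
$B\in\Delta$.
\end{definition}

Zaslavsky's theorem \cite{Zas}, combined with Whitney's expansion of the
characteristic polynomial, counts the regions of any arrangement as follows;
see \cite[Theorems 2.4 and 2.5]{Sta}.

\begin{theorem}[Whitney, Zaslavsky]\label{thm:regions}
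For every $J\subseteq I$,
\[
r(\A_J)=\sum_{B\in\Delta,\ B\subseteq J}(-1)^{|B|-\codim H_B}.
\]
\end{theorem}

In particular, $r=|\Delta|$ when $\A$ is semigeneral. In that case
$B\mapsto H_B$ is also a bijection from $\Delta$ to $L(\A)$, since $H_B=H_C$
gives $H_{B\cup C}=H_B$ and hence $|B\cup C|=|B|=|C|$.

\subsection{The Varchenko Matrix}

Let $\Lambda=\Z[x_1,\ldots,x_N]$, and write $x_A=\prod_{a\in A}x_a$ for
$A\subseteq I$. For regions $R$ and $S$, let $\sep(R,S)$ be the set of all
$a\in I$ such that $H_a$ separates $R$ from $S$. Given $R$, the set $\sep(R,S)$
determines $S$. For any three regions, $\sep(R,T)$ is the symmetric difference
$\sep(R,S)\mathbin{\triangle}\sep(S,T)$.

\begin{definition}
The \emph{Varchenko matrix} $V$ of $\A$ is the $r\times r$ matrix over
$\Lambda$ whose entry at a pair of regions $R,S$ is $V_{RS}=x_{\sep(R,S)}$.
\end{definition}

\subsection{Diagonal Form}

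\begin{definition}
A diagonal matrix $D$ is a \emph{diagonal form} of $V$ if $PV=DQ$ for some
matrices $P,Q$ over $\Lambda$ of determinant $\pm1$.
\end{definition}

Such matrices $P,Q$ are invertible over $\Lambda$, and they stay invertible
when we substitute values for the variables. We write $f(\one)$ for the value
of a polynomial or matrix $f$ at $x_1=\cdots=x_N=1$.

\section{The Main Result}\label{sec:main}

\begin{theorem}[Gao--Zhang \cite{GZ}]\label{thm:main}
The Varchenko matrix of a finite real affine arrangement $\A$ has a diagonal
form over $\Z[x_1,\ldots,x_N]$ if and only if $\A$ is semigeneral. When it
does, the entries of every diagonal form are, up to order and signs, the
polynomials
\[
\prod_{a\in B}(1-x_a^2),\qquad B\in\Delta,
\]
one for each element $H_B$ of $L(\A)$.
\end{theorem}

The two consequences drawn in \cite{GZ} follow by setting every $x_a$ equal to
$q$ and by taking determinants. The sign of the determinant is fixed because
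$V$ is the identity matrix at $x_1=\cdots=x_N=0$.

\begin{corollary}
If $\A$ is semigeneral, then $V|_{x_1=\cdots=x_N=q}$ has a Smith normal form
over $\Z[q]$, with one entry $(1-q^2)^{\codim M}$ for each $M\in L(\A)$.
\end{corollary}

\begin{corollary}
If $\A$ is semigeneral, then
$\det V=\prod_{B\in\Delta}\prod_{a\in B}(1-x_a^2)$.
\end{corollary}

\section{Construction of the Diagonal Form for Semigeneral Arrangements}
\label{sec:exist}

In this section $\A$ is semigeneral, so that $|\Delta|=r$. We first number the
regions and then write down the diagonalizing matrices.

\begin{lemma}\label{lem:order}
There are numberings $R_1,\ldots,R_r$ of the regions and $B_1,\ldots,B_r$ of
$\Delta$ such that, for every $i$:
\begin{enumerate}
\item[(a)] each $A\subseteq B_i$ equals $\sep(R_i,R_j)$ for some $j\le i$;
\item[(b)] if $\sep(R_i,R_j)\cap B_i=\emptyset$, then $j\ge i$.
\end{enumerate}
\end{lemma}

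\begin{proof}
The orthogonal projections onto two different elements of $L(\A)$ are different
affine maps, so they agree at most on a proper affine subspace. We can
therefore choose $p\in\R^d$ whose projections onto the $H_B$, $B\in\Delta$, are
pairwise distinct. Let $z_i$ be the projection of $p$ onto $H_{B_i}$, where
$\Delta$ is numbered so that
\[
|z_1-p|\le|z_2-p|\le\cdots\le|z_r-p|.
\]

Fix $i$. The point $z_i$ lies on no $H_a$ with $a\notin B_i$, for otherwise it
would also be the projection of $p$ onto $H_{B_i\cup\{a\}}$. The hyperplanes
$H_a$ with $a\in B_i$ have linearly independent normals $n_a$, so they cut
$\R^d$ into $2^{|B_i|}$ orthants. Hence each of these orthants contains exactly
one region whose closure contains $z_i$, and no $H_a$ with $a\notin B_i$
separates two such regions.

Since $z_i-p$ is orthogonal to $H_{B_i}$, we can write
$z_i-p=\sum_{a\in B_i}\lambda_an_a$. For this $i$, orient the normals so that
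all $\lambda_a\ge0$. Consider the closed orthant
\[
K_i=\{y\in\R^d:\langle n_a,y-z_i\rangle\ge0\text{ for all }a\in B_i\},
\]
and let $R_i$ be the region with $z_i\in\overline{R_i}\subseteq K_i$. Every
$y\in K_i$ satisfies $\langle z_i-p,y-z_i\rangle\ge0$, and therefore
$|y-p|^2\ge|y-z_i|^2+|z_i-p|^2$. As the points $z_j$ are distinct, this shows
that
\begin{equation}\label{eq:key}
z_j\in K_i\quad\Longrightarrow\quad j\ge i.
\end{equation}

If $R_i=R_j$, then $z_j\in K_i$ and $z_i\in K_j$, so $i=j$ by \eqref{eq:key}.
Thus $R_1,\ldots,R_r$ are distinct, and they are all the regions. For (a),
choose the region $R_j$ with $z_i\in\overline{R_j}$ and $\sep(R_i,R_j)=A$. Then
$z_i\in K_j$, so $i\ge j$. For (b), the hypothesis says that
$R_j\subseteq K_i$. Then $z_j\in K_i$, so $j\ge i$.
\end{proof}

For example, take the three lines bounding an equilateral triangle, with $p$ at
its center. The points $z_i$ are the center, the three midpoints of the sides,
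and the three vertices. The regions $R_i$ are the triangle, the three regions
across its sides, and the three regions opposite to it at its vertices.

\begin{proposition}\label{prop:exist}
Put $d_i=\prod_{a\in B_i}(1-x_a^2)$. Then $D=\diag(d_1,\ldots,d_r)$ is a
diagonal form of $V$.
\end{proposition}

\begin{proof}
Index the rows and columns of $V$ as in Lemma~\ref{lem:order}. Define matrices
$U$ and $W$ by the following rule, in which $A=\sep(R_i,R_j)$:
\[
U_{ji}=\begin{cases}(-1)^{|A|}x_A&\text{if }A\subseteq B_i,\\
0&\text{otherwise,}\end{cases}
\qquad
W_{ji}=\begin{cases}x_A&\text{if }A\cap B_i=\emptyset,\\
0&\text{otherwise.}\end{cases}
\]
Both have $1$'s on the diagonal. By (a), $U$ is upper triangular, and by (b),
$W$ is lower triangular. So both have determinant $1$, and it suffices to show
that
\begin{equation}\label{eq:VU}
VU=WD.
\end{equation}
Fix $k$ and $i$, and let $C=\sep(R_k,R_i)$. By (a), every $A\subseteq B_i$
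occurs once in column $i$ of $U$. Hence
\[
(VU)_{ki}=\sum_{A\subseteq B_i}(-1)^{|A|}x_A\,x_{C\triangle A}
=x_{C\setminus B_i}\prod_{a\in B_i\setminus C}(1-x_a^2)
\prod_{a\in B_i\cap C}(x_a-x_a).
\]
This is $x_Cd_i$ if $C\cap B_i=\emptyset$, and $0$ otherwise. In both cases it
equals $W_{ki}d_i$.
\end{proof}

\begin{remark}
The matrix $U^{\mathsf T}VU=U^{\mathsf T}WD$ is symmetric and lower triangular,
with diagonal entries $d_i$. Hence $U^{\mathsf T}VU=D$, so $V$ is even
congruent to its diagonal form.
\end{remark}

To see that no other entries are possible, we use a standard uniqueness
argument of Krull--Schmidt type.

\begin{proposition}\label{prop:unique}
Every diagonal form $D'=\diag(d'_1,\ldots,d'_r)$ of $V$ agrees with $D$ up to
the order and signs of its entries.
\end{proposition}

\begin{proof}
We have $PD=D'Q$ for some $P,Q$ of determinant $\pm1$, so
$\prod d'_i=\pm\prod d_i\ne0$. Every irreducible factor of $d'_i$ is therefore
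some $1\pm x_a$ up to sign, and takes an even value at $\one$. Since
$\det P(\one)$ is odd, there is a permutation $\sigma$ for which all the
integers $P_{i,\sigma(i)}(\one)$ are odd. Then $P_{i,\sigma(i)}$ is coprime to
$d'_i$, and the equation $P_{i,\sigma(i)}d_{\sigma(i)}=d'_iQ_{i,\sigma(i)}$
shows that $d'_i$ divides $d_{\sigma(i)}$. The quotients $d_{\sigma(i)}/d'_i$
have product $\pm1$, so each of them is $\pm1$.
\end{proof}

\section{Nonexistence of a Diagonal Form for Arrangements That Are Not
Semigeneral}\label{sec:nonexist}

Now let $\A$ be arbitrary, and suppose that $PV=DQ$, where
$D=\diag(d_1,\ldots,d_r)$ is any diagonal form of $V$. The columns of $Q$ are
indexed by regions, so each row of $Q$ is a function on the set of regions.
Define the \emph{type} of the entry $d_i$ to be
\[
T_i=\{a\in I: d_i\text{ becomes zero on setting }x_a=1\}.
\]

\begin{lemma}\label{lem:count}
For every $J\subseteq I$, exactly $r(\A_J)$ indices $i$ satisfy
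$T_i\subseteq J$.
\end{lemma}

\begin{proof}
\emph{At least $r(\A_J)$.} Set $x_a=0$ for $a\in J$ and $x_a=1$ for
$a\notin J$. Then $V_{RS}$ becomes $1$ if $R$ and $S$ lie in the same region of
$\A_J$, and $0$ otherwise. The resulting matrix has one all-ones diagonal block
for each region of $\A_J$, so its rank is $r(\A_J)$. Hence $r(\A_J)$ of the
entries $d_i$ remain nonzero, and each of these has $T_i\subseteq J$.

\medskip

\emph{At most $r(\A_J)$.} Let $T_i\subseteq J$, and suppose that
$\sep(R,S)=\{a\}$ with $a\notin J$. On setting $x_a=1$, the columns $R$ and $S$
of $V$ become equal, and hence so do those of $PV=DQ$. Thus
$d_i(Q_{iR}-Q_{iS})$ becomes zero. The factor $d_i$ does not, because
$a\notin T_i$. So the other factor does, and in particular
$Q_{iR}(\one)=Q_{iS}(\one)$.

Any two regions of $\A$ in the same region of $\A_J$ are joined by a generic
line segment, which crosses hyperplanes one at a time and crosses only those
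$H_a$ with $a\notin J$. Therefore row $i$ of $Q(\one)$ is constant on each
region of $\A_J$. Such functions form a vector space of dimension $r(\A_J)$,
and the rows of the invertible matrix $Q(\one)$ are linearly independent. So at
most $r(\A_J)$ indices $i$ have $T_i\subseteq J$.
\end{proof}

\begin{theorem}\label{thm:nonexist}
If $\A$ is not semigeneral, then $V$ has no diagonal form.
\end{theorem}

\begin{proof}
Suppose that it has one, and let $m(B)$ be the number of entries of type $B$.
By Lemma~\ref{lem:count} and Theorem~\ref{thm:regions},
\[
\sum_{B\subseteq J}m(B)=r(\A_J)
=\sum_{B\in\Delta,\ B\subseteq J}(-1)^{|B|-\codim H_B}
\qquad\text{for all }J\subseteq I.
\]
By M\"obius inversion, $m(B)=(-1)^{|B|-\codim H_B}$ for every $B\in\Delta$.

Since $\A$ is not semigeneral, there is an inclusion-minimal $B\in\Delta$ with
$\codim H_B<|B|$. For any $a\in B$, minimality gives
$\codim H_B\ge\codim H_{B\setminus\{a\}}=|B|-1$. Hence $\codim H_B=|B|-1$ and
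$m(B)=-1$, which is impossible.
\end{proof}

For example, three concurrent lines in the plane have six regions. A diagonal
form would have six entries, but Lemma~\ref{lem:count} requires one entry for
each of the seven proper subsets of $\{1,2,3\}$.

\medskip

Propositions \ref{prop:exist} and \ref{prop:unique}, together with
Theorem~\ref{thm:nonexist}, prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{CCM} T.~W. Cai, Y. Chen and L. Mu, On the Smith normal form of the
$q$-Varchenko matrix of a real hyperplane arrangement, \emph{Ars Math.
Contemp.} 19 (2020), 351--362.

\bibitem{CCMW} J. Chalopin, V. Chepoi, S. Moran and M.~K. Warmuth, Unlabeled
sample compression schemes and corner peelings for ample and maximum classes,
arXiv:1812.02099.

\bibitem{DH} G. Denham and P. Hanlon, On the Smith normal form of the Varchenko
bilinear form of a hyperplane arrangement, \emph{Pacific J. Math.} 181 (1997),
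123--146.

\bibitem{EM} J.~N. Eberhardt and C. Mautner, Koszul duality and determinant
formulas for affine hyperplane arrangements, arXiv:2611.13050.

\bibitem{GZ} Y. Gao and Y. Zhang, Diagonal form of the Varchenko matrices,
\emph{J. Algebraic Combin.} 48 (2018); arXiv:1511.02923.

\bibitem{Kab} Z. Kabluchko, An identity for the coefficients of characteristic
polynomials of hyperplane arrangements, arXiv:2008.06719.

\bibitem{LP} D. Lofano and G. Paolini, Euclidean matchings and minimality of
hyperplane arrangements, \emph{Discrete Math.} 344 (2021), 112232;
arXiv:1809.02476.

\bibitem{MT} \emph{M\"obius traces and region orders}, preprint,
arXiv:2612.43465.

\bibitem{OZ} A. Olzhabayev and Y. Zhang, Diagonal form of the Varchenko
matrices for oriented matroids, arXiv:2001.06460.

\bibitem{RR} B.~I.~P. Rubinstein and J.~H. Rubinstein, A geometric approach to
sample compression, arXiv:0911.3633.

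\bibitem{Sta} R.~P. Stanley, An introduction to hyperplane arrangements, in
\emph{Geometric Combinatorics}, IAS/Park City Math. Ser. 13, Amer. Math. Soc.,
2007, 389--496.

\bibitem{Var} A. Varchenko, Bilinear form of real configuration of hyperplanes,
\emph{Adv. Math.} 97 (1993), 110--144.

\bibitem{Zas} T. Zaslavsky, Facing up to arrangements: face-count formulas for
partitions of space by hyperplanes, \emph{Mem. Amer. Math. Soc.} 1 (1975),
no.~154.

\end{thebibliography}

\end{document}
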